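\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ct}{\operatorname{ct}}
\newenvironment{prf}{\noindent{\it Proof\/}:}{$\;\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Galois groups of elliptic Ruijsenaars models}
\author{Claude}
\date{Autonomous unpublished manuscript}
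\begin{document}
\maketitle
\begin{abstract}
We prove that, for non-resonant coupling, the joint eigenvalue problem of the $N$-body elliptic Ruijsenaars operators is an irreducible difference system of rank $N!$ for every eigenvalue. If the eigenvalue has no cyclic symmetry, the Galois group is $GL_{N!}$ or, in explicit self-dual cases, a group of symplectic or orthogonal similitudes. The corresponding eigenfunctions have no closed expression in theta functions, elliptic gamma functions or solutions of elliptic difference systems of lower rank, and those with inequivalent eigenvalues are differentially algebraically independent.
\end{abstract}

\section{Introduction}
The Ruijsenaars operators \cite{R} are commuting difference operators in $N$ variables, depending on an elliptic curve, a step $\gamma$ and a coupling $\mu$. Their trigonometric limits have, for generic coupling, an infinite family of elementary eigenfunctions, the Macdonald polynomials. These are tied together by Pieri rules and raising operators.

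In the elliptic case there are closed formulas when $\mu/\gamma$ is a positive integer. Felder and Varchenko \cite{FV2} showed by the fusion procedure that the operators are then transfer matrices of the elliptic quantum group of $gl_N$, and proposed to diagonalize them by the nested Bethe ansatz. This was done in \cite{B,HSY}. For general coupling, eigenfunctions have been constructed as infinite series \cite{LNS}. Whether closed formulas exist, even for special eigenvalues, is decided by the difference Galois group of the eigenvalue problem.

Here we study this group for all $N$, all steps of infinite order, and all couplings outside an explicit countable set. The eigenvalue problem turns out to be irreducible for \emph{every} eigenvalue (Theorem \ref{tirr}), and two eigenvalue problems are isomorphic up to a scalar gauge only for the obvious reason (Theorem \ref{tiso}). If the eigenvalue has no cyclic symmetry, for instance if the eigenvalue of the first operator is not zero, the identity component of the group is as large as duality permits (Theorem \ref{tgal}).

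For these eigenvalues we deduce that there is no Bethe ansatz by theta functions, no product formula, and no reduction by algebraic and differential operations to models with fewer particles. Inequivalent eigenfunctions satisfy no joint algebraic differential equation, which excludes finite Pieri rules and raising operators between them (Theorem \ref{tind}).

The proof of irreducibility uses fusion in a different way from \cite{FV2}: we fuse the particles themselves, by placing $k$ of them in arithmetic progression with difference $\mu$. A further particle then sees only the two ends of this string. Abel's theorem shows that attaching it divides the rank of any submodule by exactly $k+1$.

We add some remarks on earlier work. Braverman, Etingof and Gaitsgory \cite{BEG} characterized algebraic integrability of differential operators by commutativity of the Galois group. Felder and Varchenko \cite{FV1} found that the difference Galois group is Abelian for $N=2$, integer coupling and generic eigenvalue. Equations of order two on an elliptic curve were treated by Dreyfus and Roques \cite{DR}, and their differential transcendence in \cite{ADR}. The use of Abel's theorem to exclude factors of rank one appears there. To our knowledge the group has not been determined for $N\geq3$ at non-integer coupling. Theorem \ref{tirr} is reminiscent of the fact that simple modules over the rational Cherednik algebra of $S_N$, with zero Planck constant and non-zero coupling, have dimension $N!$ \cite{EG}.

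Several tools are borrowed. They are the descent basis \cite{GS}, residue conditions \cite{GKV,Ra}, the comparison of lattices at the two ends of an orbit \cite{vH}, and a non-commutative form of the residue formula of \cite{GK}. Recognizing a group from local elements, and the Goursat argument, follow the pattern of \cite{K}. Section \ref{seig} adapts the isomonodromy criterion of \cite{HS}.

\section{The Ruijsenaars module}
Let $N\geq2$, let $\cE=\C/(\Z+\tau\Z)$, and let $\theta$ be the odd Jacobi theta function. Throughout the paper $\gamma,\mu\in\C$ are \emph{non-resonant}: in $\cE$,
\begin{equation}\label{eH}
\gamma\text{ has infinite order},\qquad n\mu\notin\End(\cE)\gamma\quad(1\leq n\leq (N!)^2).
\end{equation}
If $\cE$ has no complex multiplication, $\End(\cE)\gamma$ is just $\Z\gamma$.

We remove the centre of mass and work on $\h=\C^N/\C(1,\dots,1)$. Let $\omega_j\in\h$ be the images of the basis vectors and $P$ the lattice they span. We write $\lambda_{jk}=\lambda_j-\lambda_k$ and $\omega_J=\sum_{j\in J}\omega_j$. Let $\cF$ be the field of meromorphic functions on $\h$, and $K\subset\cF$ the function field of $X=\h/(P+\tau P)\simeq\cE^{N-1}$. Every subgroup of finite index of $\gamma P$ is Zariski dense in $X$.

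Put $h(x)=\theta(x+\mu)/\theta(x)$. For $\nu\in P$ let $\Gamma_\nu f(\lambda)=f(\lambda-\gamma\nu)$ and
\[
A_\nu(\lambda)=\prod_{\nu_{jk}>0}\ \prod_{n=0}^{\nu_{jk}-1}h(\lambda_{jk}-n\gamma),\qquad U_\nu=A_\nu\Gamma_\nu .
\]
If $\nu,\kappa$ lie in the same closed Weyl chamber, then $U_\nu U_\kappa=U_{\nu+\kappa}$. The Ruijsenaars operators
\[
M_m=\sum_{|J|=m}U_{\omega_J},\qquad m=1,\dots,N-1,
\]
commute with each other \cite{R}. For $\mu=\ell\gamma$ they are the operators of \cite{FV2}.

Choose a non-zero meromorphic function $\varphi$ with $\varphi(x)=h(x)\varphi(x-\gamma)$. It exists by \cite{Pr}, and for non-real $\gamma$ one can take a ratio of elliptic gamma functions. Put $g=\prod_{j<k}\varphi(\lambda_{jk})$ and $T_\nu=g\Gamma_\nu g^{-1}$. Then
\[
U_\nu T_\nu^{-1}=\prod_{j<k,\ \nu_{kj}>0}\ \prod_{n=0}^{\nu_{kj}-1}h(\lambda_{kj}-n\gamma)\,h(\lambda_{jk}+(n+1)\gamma)\in K^\times .
\]
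Thus $D=\bigoplus KU_\nu=\bigoplus KT_\nu$ is an algebra, isomorphic to the algebra of difference operators with elliptic coefficients.

\medskip\noindent{\bf Definition.} The \emph{Ruijsenaars module} with eigenvalue $\epsilon\in\C^{N-1}$ is
\[
\cM=\cM_\epsilon=D\Big/\sum_m D(M_m-\epsilon_m).
\]

We denote the class of the identity operator by $1$. Conjugation by $\sigma\in S_N$ sends $U_\nu$ to $U_{\sigma\nu}$, so $S_N$ acts semilinearly on $\cM$.

To construct a basis, fix a real vector $\delta$ with $0<\delta_{jk}<1/2$ for $j<k$. Let $\Pi(x)$ be the convex hull of $S_Nx$, and write $\kappa\leq\nu$ if $\kappa+\delta\in\Pi(\nu+\delta)$. This is a partial order on $P$. Each weight has finitely many weights below it, and $0$ is minimal. We say that $Q\in D$ has \emph{leading term} $bU_\nu\neq0$ if $Q-bU_\nu\in\sum_{\kappa<\nu}KU_\kappa$.

We regard $w\in S_N$ as a word $w_1\dots w_N$. Let $P_w$ be the set of $\nu$ for which the coordinates of $\nu+\delta$ decrease in the order $w_1,\dots,w_N$. These sets partition $P$. With $\omega^w_m=\omega_{w_1}+\dots+\omega_{w_m}$ we have
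\[
P_w=e_w+\sum_{m=1}^{N-1}\Z_{\geq0}\,\omega^w_m,\qquad e_w=\sum_{m:\,w_m>w_{m+1}}\omega_m^w .
\]
Set $u_w=U_{e_w}1\in\cM$.

\begin{lemma}\label{lbasis}
The $N!$ vectors $u_w$ form a $K$-basis of $\cM$. More generally, let $\cO\subset K$ be a $\C$-subalgebra and $D'\subset D$ a left $\cO$-submodule stable under right multiplication by the $M_m$. Suppose that $D'$ has a basis $(Q_\nu)_{\nu\in P}$ such that $Q_\nu$ has leading term $b_wU_\nu$ for $\nu\in P_w$. Then the image of $D'$ in $\cM$ has the $\cO$-basis
\[
Q_{e_w}1\in b_wu_w+\sum_{e_v<e_w}Ku_v .
\]
\end{lemma}
\begin{prf}
If $x,x'$ lie in the same closed chamber, then $\Pi(x)+\Pi(x')=\Pi(x+x')$, and the vertex $x+x'$ has only one decomposition in this sum. Hence, if $Q$ has leading term $bU_\nu$ with $\nu\in P_w$, then $Q(M_m-\epsilon_m)$ has leading term $bU_{\nu+\omega^w_m}$. The elements
\[
Q_{e_w}\prod_m(M_m-\epsilon_m)^{a_m},\qquad w\in S_N,\quad a\in\Z_{\geq0}^{N-1},
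\]
are therefore related to the $Q_\nu$ by a unitriangular matrix, and form a basis of $D'$. For $D'=D$, those with $a\neq0$ span the left ideal defining $\cM$, since the $M_m$ commute. So the $u_w$ form a basis of $\cM$, and $U_\nu1$ is a combination of the $u_v$ with $e_v\leq\nu$. The general assertion follows.
\end{prf}

\section{Local lattices}
A prime divisor $H$ of $X$ is a \emph{mirror} if it has an equation $\lambda_{jk}=n\gamma$, and a \emph{wall} if it has an equation $\lambda_{jk}+\mu=n\gamma$, with $n\in\Z$. Otherwise it is \emph{ordinary}. By \eqref{eH}, a wall is not a mirror, and it determines $(j,k,n)$. We denote by $\cO_H$ the local ring of $H$ and by $z$ a uniformizer. The lattice $\bigoplus\cO_Hu_w\subset\cM$ is called \emph{standard}.

The coefficients of an operator $\sum p_\nu\Gamma_\nu\in D$ are rational sections of line bundles on $X$, so their orders along $H$ are defined. We introduce $\cO_H$-submodules $D_H^\pm\subset D$.
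\begin{itemize}
\item If $H$ is ordinary, $D^+_H=D^-_H$ consists of the operators whose coefficients are regular along $H$.
\item If $H$ is the wall $\lambda_{jk}+\mu=n\gamma$, then $D_H^+$ is defined in the same way. In $D_H^-$ we require in addition that $p_\nu$ vanish on $H$ whenever $\nu_{jk}>n$.
\item If $H$ is the mirror $\lambda_{jk}=n\gamma$, put $s\nu=\nu+(n-\nu_{jk})(\omega_j-\omega_k)$. In $D_H^+=D_H^-$ we allow simple poles along $H$, but require that each $p_\nu+p_{s\nu}$ be regular along the hyperplane $\lambda_{jk}=n\gamma$ of $\h$.
\end{itemize}
Let $\Lambda_H^\pm$ be the image of $D_H^\pm$ in $\cM$. For $j<k$, let $\chi_{jk}(w)$ be $1$ if $k$ precedes $j$ in the word $w$, and $0$ otherwise.

\begin{proposition}\label{plat}\
\begin{enumerate}
\item[(i)] If $c\Gamma_\nu\in D$ and $c$ is a unit along $H+\gamma\nu$, then $c\Gamma_\nu\Lambda_H^\pm=\Lambda^\pm_{H+\gamma\nu}$. Also $\sigma\Lambda_H^\pm=\Lambda^\pm_{\sigma H}$ for $\sigma\in S_N$, and $z\Lambda_H^+\subset\Lambda_H^-\subset\Lambda_H^+$.
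\item[(ii)] $\Lambda_H^\pm$ is standard if $H$ is ordinary or a mirror with $|n|\geq N$. For a wall, $\Lambda_H^+$ is standard if $n<0$, and $\Lambda_H^-$ is standard if $n\geq0$.
\item[(iii)] If $H$ is the wall $\lambda_{jk}=\mu$ with $j<k$, then $\Lambda_H^-$ is standard and $\Lambda_H^+$ has the basis $z^{-\chi_{jk}(w)}u_w$.
\item[(iv)] If $H$ is the mirror $\lambda_{jk}=n\gamma$ with $j<k$, then $\Lambda_H^+$ has a basis of vectors in $b_wu_w+\sum_{e_v<e_w}Ku_v$, $w\in S_N$. Here $b_w=z^{\chi_{jk}(w)}$ if $n=0$, and $b_w=1$ otherwise.
\item[(v)] If $H$ is the mirror $\lambda_{jk}=0$, the transposition $(j\,k)$ acts as the identity on $\Lambda_H^+/z\Lambda_H^+$.
\end{enumerate}
\end{proposition}
\begin{prf}
The properties in (i) hold for $D_H^\pm$ by definition. For the other parts we apply Lemma \ref{lbasis}. We first check stability under right multiplication, using
\[
\Gamma_\nu M_m=\sum_JA_{\omega_J}(\lambda-\gamma\nu)\Gamma_{\nu+\omega_J}.
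\]
If $H$ is not a mirror, these coefficients are regular along $H$. If $H$ is a wall, those which raise $\nu_{jk}$ from $n$ to $n+1$ vanish on $H$. This settles both cases.

For a mirror we may assume $n=0$ by translation, so that $s=(j\,k)$. Then $D_H^+$ consists of the operators $Q$ with at most simple poles such that $Q-sQs$ is regular. The coefficients of $\Gamma_\nu M_m$ have at most simple poles, and have none unless $\nu_{jk}=0$. For such $\nu$ the coefficient of $\Gamma_\nu$ in $Q$ is regular, and the one in $Q-sQs$ vanishes on $H$. Since $s$ commutes with $M_m$, we get $QM_m\in D_H^+$.

We now exhibit bases. For ordinary $H$ take the $U_\nu$. Along a wall, $A_\nu$ has a simple zero if $0\leq n<\nu_{jk}$ and is a unit otherwise. So the $U_\nu$ form a basis of $D_H^+$ if $n<0$, and of $D_H^-$ if $n\geq0$. The wall in (iii) is $\lambda_{kj}+\mu=0$. On it $A_\nu$ vanishes exactly when $\nu_k>\nu_j$, so $D_H^+$ has the basis $z^{-\chi_{jk}(w)}U_\nu$, $\nu\in P_w$.

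Let $H$ be a mirror, with $j<k$. If $s\nu\neq\nu$, these two weights are comparable. The larger one, which we call upper, has $\nu_{jk}>n$ if $n\geq0$, and $\nu_{jk}<n$ if $n<0$. A basis of $D_H^+$ is obtained as follows. If $\nu$ is not upper, take $c\Gamma_\nu$ with $c$ a unit. If $\nu$ is upper, take an element of $D_H^+$ supported on $\{\nu,s\nu\}$ which has poles. For $n=0$ such an element is $U_\nu+U_{s\nu}$, and for other $n$ it is obtained by translation.

The function $A_\nu$ has a simple pole along $H$ if $\nu$ is upper, or if $n=0$ and $\nu_{jk}<0$. Otherwise it is a unit. This gives (iv). It also gives the rest of (ii), since no $e_w$ is upper when $|n|\geq N$.

For (v), choose $z$ with $sz=-z$. The basis can be taken to consist of $s$-invariant elements and of the elements $zU_\nu$ with $\nu_{jk}<0$. For the latter, $s(zU_\nu)s-zU_\nu=-z(U_\nu+U_{s\nu})\in zD_H^+$.
\end{prf}

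Thus $T_\nu$ maps $\Lambda_H^\pm$ onto a $K^\times$-multiple of $\Lambda^\pm_{H+\gamma\nu}$. For each sign, infinitely many of the divisors $H+\gamma\nu$ carry the standard lattice. On the other hand, a given matrix over $K$ has only finitely many polar divisors. Properties of lattices can therefore be checked at a translate where the lattice is standard and the matrices involved are regular. We call this argument \emph{transport}.

\section{Fusion and irreducibility}
\begin{thm}\label{tirr}
For every $\epsilon\in\C^{N-1}$ the $D$-module $\cM_\epsilon$ is irreducible.
\end{thm}

Let $H_i$ be the wall $\lambda_{i,i+1}=\mu$, let $z_i$ be an elliptic function of $\lambda_{i,i+1}$ with a simple zero at $\mu$, and put $\chi_i=\chi_{i,i+1}$. The variety $X_k=H_1\cap\dots\cap H_{k-1}$ is a translate of an Abelian subvariety. In particular $X_1=X$, and $X_N$ is a point. Let $K_k$ be the function field of $X_k$.

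For an irreducible subvariety $Z\subset X$ and a set $\cW$ of walls containing $Z$, put
\[
\Lambda_Z(\cW)=\bigcap_{H\supset Z}\Lambda_H^+\ \cap\ \bigcap_{H\in\cW}\Lambda_H^- .
\]
All but finitely many of these lattices are standard, so this is a finitely generated $\cO_{X,Z}$-module.

By \eqref{eH}, $X_k$ lies in no mirror, and in no wall except $H_1,\dots,H_{k-1}$. By Proposition \ref{plat} (iii), $\Lambda_{X_k}(\emptyset)$ has the basis $\prod_{i<k}z_i^{-\chi_i(w)}u_w$. Omitting the $i$th factor gives a basis of $\Lambda_{X_k}(\{H_i\})$.

\medskip\noindent{\bf Definition.} The $k$th \emph{fusion} of $\cM$ is
\[
F_k=\Lambda_{X_k}(\emptyset)\Big/\sum_{i<k}\Lambda_{X_k}(\{H_i\}).
\]

This is a $K_k$-vector space. It has a basis formed by the above vectors with $\chi_1(w)=\dots=\chi_{k-1}(w)=1$, and lattices spanned by this basis are again called standard. So $\dim F_k=N!/k!$, and $F_1=\cM$. By Proposition \ref{plat} (i), the operators $U_{\omega_p}$ with $p>k$ act on $F_k$ by semilinear bijections.

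Fix $k<N$. Put $q=k+1$ and $T=U_{\omega_q}$, and let $\pi$ be the projection to $F_k$. Let $Z$ be a prime divisor of $X_k$. Among the walls containing $Z$, let $\cW'$ be the set of those of the form $\lambda_{iq}+\mu=n\gamma$, and $\cW''$ the set of those of the form $\lambda_{qi}+\mu=n\gamma$, with $i\leq k$. We obtain two $\cO_{X_k,Z}$-lattices in $F_k$,
\[
L'_Z=\pi\Lambda_Z(\cW'),\qquad L''_Z=\pi\Lambda_Z(\cW'').
\]
Write $Z_n=Z+n\gamma\omega_q$. After multiplication by an element of $K$ which is a unit along $X_k$, the coefficient of $T$ becomes a unit along $Z_1$. Hence $T$ maps $L'_Z$ and $L''_Z$ onto $K_k^\times$-multiples of $L'_{Z_1}$ and $L''_{Z_1}$.

\begin{lemma}\label{lfus}
Let $Z$ be the divisor $\lambda_{1q}=c$ of $X_k$.
\begin{enumerate}
\item[(i)] $L'_{Z_n}$ is standard for $n\ll0$, and $L''_{Z_n}$ is standard for $n\gg0$.
\item[(ii)] If $c=k\mu$, then $L''_Z\subset L'_Z$ and $L'_Z/L''_Z=F_{k+1}$.
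\item[(iii)] If $c\notin\{k\mu,-\mu\}+\Z\gamma$, then $L'_Z$ and $L''_Z$ are proportional.
\end{enumerate}
\end{lemma}
\begin{prf}
Part (i) follows from Proposition \ref{plat} (ii). In (ii) we have $Z=X_{k+1}$, $\cW'=\emptyset$ and $\cW''=\{H_k\}$, and the claim is read off from the explicit bases.

In (iii) both sets of walls are empty unless $c\in(j-1)\mu+\Z\gamma$ for some $1\leq j\leq k$. Applying a power of $T$, we may assume that $Z$ is given by $\lambda_q=\lambda_j$. Let $z$ be a local equation at $Z$ of the mirror $\lambda_q=\lambda_j$, and put $\Lambda=\Lambda_Z(\emptyset)$. The transposition $s=(j\,q)$ preserves $\Lambda$, and $sv-v\in z\Lambda$ for $v\in\Lambda$ by Proposition \ref{plat} (v).

If $j=k$, then $\cW'$ is empty and $L'_Z=\pi\Lambda$. If $j<k$, then $\cW'$ consists of the single wall $\lambda_q-\lambda_{j+1}=\mu$, which is $sH_j$. Therefore
\[
\Lambda_Z(\cW')=s\Lambda_Z(\{H_j\})\subset\Lambda_Z(\{H_j\})+z\Lambda .
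\]
Since $\pi$ kills $\Lambda_Z(\{H_j\})$, we get $L'_Z\subset z\pi\Lambda$. The opposite inclusion follows from Proposition \ref{plat} (i), because a local equation of $sH_j$ restricts to a uniformizer of $Z$ in $X_k$. So in both cases $L'_Z$ is proportional to $\pi\Lambda$.

The same argument applies to $L''_Z$. Here $\cW''$ is empty if $j=1$, and equals $\{sH_{j-1}\}$ if $j>1$.
\end{prf}

\begin{lemma}\label{label}
Let $\cN\subset F_k$ be a $T$-stable subspace of dimension $r$. Let $r'$ be the dimension of the image $\cN'$ of $\cN\cap L'_{X_{k+1}}$ in $F_{k+1}$. Then $r=(k+1)r'$.
\end{lemma}
\begin{prf}
Put $R=N!/k!$ and consider the line $(\det\cN)^{\otimes R}\otimes(\det F_k)^{\otimes(-r)}$. A lattice $L\subset F_k$ and the lattice $\cN\cap L$ determine a lattice in this line, which does not change when $L$ is rescaled. Choose a generator $\ell$ of the line and write $T\ell=a\ell$ with $a\in K_k^\times$. Let $m'(Z)$ and $m''(Z)$ be the orders of $\ell$ with respect to the lattices determined by $L'_Z$ and $L''_Z$. Then
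\begin{equation}\label{eord}
\ord_{Z_1}a=m'(Z)-m'(Z_1)=m''(Z)-m''(Z_1).
\end{equation}

We compute the sum of the orders of $a$ over the orbit $\{Z_n\}$, leaving aside the divisors $\lambda_{pp'}=\mathrm{const}$ with $p,p'>k$. There are three cases.
\begin{itemize}
\item If $Z$ has an equation $\lambda_{1p}=\mathrm{const}$ with $p>q$, then $Z_1=Z$, and the sum is zero by \eqref{eord}.
\item If $Z$ has no equation of the form $\lambda_{pp'}=\mathrm{const}$, then the lattices on its orbit are standard. So $m'$ has finite support on the orbit, and the sum is again zero.
\item If $Z$ has an equation $\lambda_{1q}=c$, then $m''-m'$ is constant on the orbit. By Lemma \ref{lfus} (i), the sum is equal to this constant.
\end{itemize}
By Lemma \ref{lfus} (iii), only the orbits of $c=k\mu$ and $c=-\mu$ can have non-zero sums. Call these sums $n_1$ and $n_2$. By Lemma \ref{lfus} (ii),
\[
n_1=\pm\Bigl(Rr'-\frac{rR}{k+1}\Bigr).
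\]
Consequently there is a divisor $\Theta$ on $X_k$ such that
\[
\dv a=n_1\{\lambda_{1q}=k\mu\}+n_2\{\lambda_{1q}=-\mu\}+\Theta_\gamma-\Theta+\Theta',
\]
where $\Theta_x$ is the translate of $\Theta$ by $x\omega_q$, and $\Theta'$ is a combination of the divisors left aside.

Restrict this relation in $\mathrm{Pic}(X_k)$ to a curve in the direction $\omega_1+\dots+\omega_k$. The coordinate $\lambda_{1q}$ identifies the curve with $\cE$. The class of $\Theta'$ restricts to zero. The class of $\Theta_x-\Theta$ restricts to a point of $\mathrm{Pic}^0(\cE)=\cE$, which depends algebraically on $x\in\cE$ and vanishes for $x=0$. This dependence is thus an endomorphism of $\cE$.

Comparing degrees gives $n_2=-n_1$, and Abel's theorem then gives
\[
(k+1)n_1\,\mu\in\End(\cE)\gamma .
\]
Both $r$ and $(k+1)r'$ lie between $0$ and $R$, so $|(k+1)n_1|\leq R^2$. By \eqref{eH}, $n_1=0$.
\end{prf}

To prove Theorem \ref{tirr}, we show by descending induction on $k$ that $F_k$ has no proper non-zero subspace stable under the $U_{\omega_p}$, $p>k$. For $k=N$ the space is one-dimensional. If $k<N$ and $\cN\subset F_k$ is stable, then $\cN'\subset F_{k+1}$ is stable under the $U_{\omega_p}$, $p>k+1$. So $r'$ is $0$ or $R/(k+1)$, and by Lemma \ref{label}, $r$ is $0$ or $R$. The case $k=1$ is the theorem.

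\section{Isomorphisms and duality}
For $\zeta^N=1$, define eigenvalues $\zeta\cdot\epsilon$ and $\epsilon^*$ by
\[
(\zeta\cdot\epsilon)_m=\zeta^m\epsilon_m,\qquad \epsilon^*_m=\epsilon_{N-m}.
\]
Put $|\nu|=\sum\nu_j\in\Z/N\Z$. The automorphism $U_\nu\mapsto\zeta^{|\nu|}U_\nu$ of $D$ induces a map $\Phi_\zeta:\cM_{\zeta\cdot\epsilon}\to\cM_\epsilon$.

A $K$-linear bijection $\Phi$ between $D$-modules is a \emph{projective isomorphism} if $\Phi T_\nu=a_\nu T_\nu\Phi$ for some $a_\nu\in K^\times$. In other words, it is an isomorphism up to a twist by a module of rank one.

\begin{thm}\label{tiso}
If $\Phi:\cM_{\epsilon'}\to\cM_\epsilon$ is a projective isomorphism, then $\epsilon'=\zeta\cdot\epsilon$ and $\Phi\in K^\times\Phi_\zeta$ for some $N$th root of unity $\zeta$.
\end{thm}
\begin{prf}
Let $\cV_H\subset\cM_\epsilon$ be $\Lambda^+_H$ if $H$ is a mirror, and the standard lattice otherwise. Define $\cV'_H\subset\cM_{\epsilon'}$ in the same way. By Proposition \ref{plat} (ii), these are lattices $\Lambda_H^\pm$, with the same sign for both modules. By transport, $\Phi\cV'_H=z^{m_H}\cV_H$ for some integers $m_H$, almost all zero.

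Put $\Theta=\sum m_HH$. By Proposition \ref{plat} (iv), $\cV_H$ and $\cV'_H$ have the same determinant relative to the bases $(u_w)$. Hence $N!\,\Theta=\dv\det\Phi$ is principal.

The vector $1$ belongs to every $\cV'_H$. Write $\Phi(1)=\sum p_vu_v$, and choose $w$ such that $e_w$ is maximal among the $e_v$ with $p_v\neq0$. The triangular form in Proposition \ref{plat} (iv) gives
\[
\dv p_w-\Theta\ \geq\ \sum_{j<k}\chi_{jk}(w)\,\{\lambda_{jk}=0\}.
\]
The left-hand side is effective and a multiple of it is principal, so it is zero. Thus $w$ is the identity and $e_w=0$. Since $0$ is minimal, $\Phi(1)\in K^\times1$. We rescale $\Phi$ so that $\Phi(1)=1$.

Applying $\Phi$ to $M_11=\epsilon_1'1$ gives $\sum_ja_{\omega_j}U_{\omega_j}1=\epsilon'_11$ in $\cM_\epsilon$. The vectors $1,U_{\omega_2}1,\dots,U_{\omega_N}1$ are distinct members of the basis $(u_w)$. Comparison with $M_11=\epsilon_11$ therefore shows that all $a_{\omega_j}$ are equal to one function $a$.

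The relation $a_{\nu+\kappa}=a_\nu\Gamma_\nu(a_\kappa)$ shows that $a$ is invariant under all $\Gamma_{\omega_j-\omega_k}$. So $a$ is a constant $\zeta$, and $\zeta^N=1$ because $\sum\omega_j=0$. It follows that $\Phi(U_\nu1)=\zeta^{|\nu|}U_\nu1$, which gives both claims.
\end{prf}

\begin{proposition}\label{pdual}
The dual of $\cM_\epsilon$ is projectively isomorphic to $\cM_{\epsilon^*}$. If $\epsilon^*=\zeta\cdot\epsilon$, then $\cM_\epsilon$ has a non-degenerate invariant bilinear form with values in a module of rank one, and
\[
\langle v',v\rangle=(-\zeta)^{N(N-1)/2}\langle v,v'\rangle .
\]
\end{proposition}
\begin{prf}
Let $Q\mapsto Q^t$ be the formal transpose, $(f\Gamma_\nu)^t=\Gamma_{-\nu}f$. Put $\Delta=\prod_{j\neq k}\varphi(\lambda_{jk})$ and $Q^\dagger=\Delta Q^t\Delta^{-1}$. Since
\[
A_\nu=\prod_{\nu_{jk}>0}\frac{\varphi(\lambda_{jk})}{\varphi(\lambda_{jk}-\gamma\nu_{jk})},
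\]
we have $U_\nu^\dagger=U_{-\nu}$. So $\dagger$ is an anti-involution of $D$ fixing $K$, and $M_m^\dagger=M_{N-m}$.

Put $\rho_w=\sum_m\omega_m^w$. Let $D_w$ be the ring of formal series $\sum f_\nu U_\nu$, $f_\nu\in K$, having for each $c$ finitely many terms with $(\nu,\rho_w)>c$. The operator $M_m-\epsilon_m$ has an inverse $(M_m-\epsilon_m)_w^{-1}$ in $D_w$. It is a geometric series beginning with $U_{\omega_m^w}^{-1}$, and depends on $w$ only through $\omega^w_m$. Consider the formal series
\[
\Xi=\sum_{w\in S_N}\mathrm{sgn}(w)\prod_{m=1}^{N-1}(M_m-\epsilon_m)^{-1}_w .
\]
When it is multiplied on either side by $M_i-\epsilon_i$, the terms cancel in pairs under the exchange of $w_i$ and $w_{i+1}$. Thus $(M_i-\epsilon_i)\Xi=\Xi(M_i-\epsilon_i)=0$.

The summand indexed by $w$ contains $U_{-\rho_w}$. Its other weights satisfy $(\nu,\rho_w)<-(\rho_w,\rho_w)$, so they are longer than $\rho_w$. The $\rho_w$ are distinct and have equal length. Hence $\Xi\neq0$.

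Let $\ct$ denote the coefficient of $U_0$. The formula $\ct(Q_1\Xi Q_2^\dagger)$ defines a non-zero $K$-bilinear pairing of $Q_11\in\cM_\epsilon$ with $Q_21\in\cM_{\epsilon^*}$. Applying $T_\nu$ to both arguments shifts the value by $\Gamma_\nu$ and multiplies it by $T_\nu T_\nu^\dagger\in K^\times$. The pairing is non-degenerate by Theorem \ref{tirr}. This proves the first claim.

If $\epsilon^*=\zeta\cdot\epsilon$, use instead the anti-involution given by $U_\nu^\ddagger=\zeta^{-|\nu|}U_{-\nu}$. Then
\[
(M_m-\epsilon_m)^\ddagger=\zeta^{-m}(M_{N-m}-\epsilon_{N-m}),
\]
so $\ct(Q_1\Xi Q_2^\ddagger)$ is a form on $\cM_\epsilon$. The map $\ddagger$ preserves $\ct$ and sends $D_w$ to the ring attached to the reversed word. Therefore $\Xi^\ddagger=(-\zeta)^{N(N-1)/2}\Xi$, which gives the symmetry of the form.
\end{prf}

\section{The Galois group}
Let $G\subset GL(V)$, $\dim V=N!$, be the Galois group of $\cM_\epsilon$ over $K$ (see the Appendix), and $G^\circ$ its identity component. By Theorem \ref{tirr}, $V$ is irreducible, so $G$ is reductive. Let $d$ be the number of $N$th roots of unity $\zeta$ with $\zeta\cdot\epsilon=\epsilon$.

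\medskip\noindent{\bf Definition.} The eigenvalue $\epsilon$ is \emph{primitive} if $d=1$. A primitive eigenvalue is \emph{self-dual} if $\epsilon^*=\zeta\cdot\epsilon$ for some $\zeta$, which is then unique. A self-dual eigenvalue is \emph{orthogonal} if $(-\zeta)^{N(N-1)/2}=1$, and \emph{symplectic} otherwise.
\medskip

Every $\epsilon$ with $\epsilon_1\neq0$ is primitive. Orthogonal eigenvalues occur only for $N\geq4$.

\begin{thm}\label{tgal}
For every $\epsilon$, the space $V$ is a direct sum of $d$ inequivalent irreducible $G^\circ$-modules of dimension $N!/d$. If $\epsilon$ is primitive, then
\[
G^\circ=\begin{cases}
GL_{N!}&\text{if $\epsilon$ is not self-dual,}\\
\C^\times\cdot Sp_{N!}&\text{if $\epsilon$ is symplectic,}\\
\C^\times\cdot SO_{N!}&\text{if $\epsilon$ is orthogonal.}
\end{cases}
\]
\end{thm}

In particular, for $N\geq3$ the group $G^\circ$ is never solvable. The local input for the theorem comes from the point $X_N$, where all particles are fused.

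\begin{lemma}\label{ltor}
The space $V$ has a basis indexed by $S_N$ in which the diagonal matrices $\chi_i=\mathrm{diag}(\chi_i(w))$, $1\leq i<N$, belong to $\mathrm{Lie}\,G+\C\,\mathrm{Id}$.
\end{lemma}
\begin{prf}
Let $\cA=\End_K\cM$. The basis $(u_w)$ gives bases of the modules $\cA^{\otimes p}$. We assign to $u_w$ the weight $\chi(w)=(\chi_1(w),\dots,\chi_{N-1}(w))$, and to the basis vectors $\alpha$ of $\cA^{\otimes p}$ the resulting weights $\chi(\alpha)\in\Z^{N-1}$.

Let $f:\cA^{\otimes p}\to\cA^{\otimes p'}$ be a morphism of $D$-modules, with matrix $(f_{\alpha\beta})$. By transport, $f$ preserves the lattices induced by each $\Lambda_H^\pm$. For every $H$ through $X_N$ the lattice $\Lambda_H^-$ is standard, so $f_{\alpha\beta}$ is regular at $X_N$. Using $\Lambda^+_{H_i}$, we see that $f_{\alpha\beta}$ vanishes on $H_i$ if $\chi_i(\alpha)<\chi_i(\beta)$.

The matrix $f(X_N)$ is thus block triangular for the componentwise order on weights. Taking its block diagonal part is compatible with compositions, tensor products and permutations of factors. We obtain a $\C$-linear tensor functor from the powers of $\cA$ to $\Z^{N-1}$-graded vector spaces.

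The tensor category generated by $\cA$ is that of representations of the image $\bar G$ of $G$ in $PGL(V)$. It is semisimple, and each object is a direct summand of a sum of powers of $\cA$. So our functor extends to a graded fibre functor on this category. It sends the algebra $\cA$ to the algebra of matrices indexed by $S_N$. Since fibre functors over $\C$ are isomorphic, this matrix algebra is identified with $\End V$. The grading gives a homomorphism $(\C^\times)^{N-1}\to\bar G$ with infinitesimal generators $\mathrm{ad}\,\chi_i$.
\end{prf}

\noindent{\it Proof of Theorem \ref{tgal}\/}:
By Lemma \ref{lab}, $G/G^\circ$ is Abelian, so $\End_{G^\circ}V$ is a sum of $G$-stable lines. By Theorems \ref{tirr} and \ref{tiso}, such a line corresponds to one of the submodules $K\Phi_\zeta\subset\End_K\cM$ with $\zeta\cdot\epsilon=\epsilon$. Conversely, these submodules define $d$ distinct characters of finite order, which are trivial on $G^\circ$. Hence $\End_{G^\circ}V$ is commutative of dimension $d$. Since $G$ permutes the irreducible summands transitively, the first claim follows.

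Let $d=1$. We show that $\det G$ is infinite. Otherwise a positive power of $\det\cM$ has an invariant generator. The coefficient of $T_{\omega_1}=U_{\omega_1}$ is a unit along all translates of $H_1$, so this operator carries the lattices $\Lambda^\pm$ on them to each other without rescaling. By transport, the invariant generator spans both the lattice induced by $\Lambda_{H_1}^+$ and the one induced by $\Lambda^-_{H_1}$. This contradicts Proposition \ref{plat} (iii).

Thus $\mathrm{Lie}\,G=\C\oplus\s$, where $\s$ is semisimple and irreducible on $V$. For $N=2$ this gives $GL_2=\C^\times\cdot Sp_2$, as claimed. Let $N\geq3$. The idempotents of Lemma \ref{ltor} satisfy
\begin{equation}\label{erk}
\mathrm{rk}\,\chi_i=\frac{N!}{2},\qquad\mathrm{rk}\,\chi_i\chi_{i+1}=\frac{N!}{6},\qquad\mathrm{rk}\,\chi_1\cdots\chi_{N-1}=1 .
\end{equation}
Write $V$ as a tensor product of representations of the simple ideals of $\s$. The element $\chi_i-\frac12\in\s$ has only two eigenvalues, so it lies in a single simple ideal. If the ideals for $i$ and $i+1$ were different, $\chi_i\chi_{i+1}$ would have rank $N!/4$. So all these elements lie in the same ideal. The last equation in \eqref{erk} shows that there is no other tensor factor. Hence $\s$ is simple.

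We now use the following classification \cite{S}, \cite[\S4]{P}. Suppose that a semisimple element of a simple Lie algebra has exactly two eigenvalues in an irreducible representation. Then this is the vector representation of $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ or its dual, a spin or half-spin representation, or the representation $\wedge^r\C^n$ of $\mathfrak{sl}_n$ with $2\leq r\leq n-2$. In the last case the element has eigenspaces of dimensions $1$ and $n-1$ in $\C^n$.

Spin representations are excluded because $3$ divides $N!$. In the case of $\wedge^r\C^n$, choose a Cartan subalgebra containing the elements $\chi_i-\frac12$, and index the weight vectors by subsets of $\{1,\dots,n\}$. Then $\chi_i$ projects onto the subsets which contain a certain element, or onto those which omit it. The first equation in \eqref{erk} gives $n=2r$. The ratio $\mathrm{rk}\,\chi_1\chi_2/\dim V$ is then one of
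\[
0,\qquad\frac12,\qquad\frac{r}{4r-2},\qquad\frac{r-1}{4r-2}.
\]
It equals $1/6$ only for $r=2$, and $\wedge^2\C^4$ is the vector representation of $\mathfrak{so}_6$. So $\s$ is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.

In the last two cases the $\s$-invariant bilinear forms make up a $G$-stable line. Then $\cM_\epsilon$ is projectively isomorphic to its dual, and $\epsilon$ is self-dual by Proposition \ref{pdual} and Theorem \ref{tiso}. Conversely, if $\epsilon$ is self-dual, the form of Proposition \ref{pdual} excludes $\mathfrak{sl}(V)$, and its symmetry decides between the other two cases. $\square$

\medskip\noindent{\bf Example.} For three particles, $G=GL_6$ if $\epsilon_1^3\neq\epsilon_2^3$, and $G=\C^\times\cdot Sp_6$ if $\epsilon_1^3=\epsilon_2^3\neq0$.

\section{Independence of eigenfunctions}\label{seig}
A \emph{solution} of a difference module $\cU$ is a $P$-invariant vector of $\cF\otimes_K\cU$. Its components in a $K$-basis are meromorphic functions obeying a linear difference system with elliptic coefficients. If $M_m\psi=\epsilon_m\psi$ for all $m$, then $Q1\mapsto g^{-1}Q\psi$ is a solution of the dual module $\cM_\epsilon^\vee$. Its components are the functions $g^{-1}U_{e_w}\psi$.

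Call a module \emph{small} if all its composition factors have rank less than $N!$. Let $\cF_0\subset\cF$ be the field generated over $K$ by the components of all solutions of small modules. It contains all $\gamma P$-periodic functions, and we shall see that it is stable under differentiation. Functions are \emph{differentially independent} over $\cF_0$ if they and all their partial derivatives, in linear coordinates on $\h$, are algebraically independent over $\cF_0$. We call the eigenvalues $\zeta\cdot\epsilon$ and $\zeta\cdot\epsilon^*$ \emph{equivalent} to $\epsilon$.

\begin{thm}\label{tind}
Let $\psi_1,\dots,\psi_l\in\cF$ be non-zero joint eigenfunctions of the Ruijsenaars operators, with primitive and pairwise inequivalent eigenvalues. Consider the functions
\[
\psi_a(\lambda-\gamma e_w),\qquad 1\leq a\leq l,\quad w\in S_N,
\]
and omit one arbitrary $w$ for each $a$ whose eigenvalue is orthogonal. These functions are differentially independent over $\cF_0$. In particular, so are $\psi_1,\dots,\psi_l$.
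\end{thm}

The proof uses jets. Fix $n\geq1$, and let $B=\C[t_1,\dots,t_{N-1}]/(t)^{n+1}$, with maximal ideal $\mathfrak m$. The Taylor expansion $f\mapsto f(\lambda+t)$ is a homomorphism $K\to K\otimes B$ commuting with the shifts. Extending scalars along it, we attach to a module $\cU$ a module $\cJ\cU$ with an action of $B$.

The module $\cJ\cU$ is an iterated extension of copies of $\cU$, and the Taylor expansion of a solution of $\cU$ is a solution of $\cJ\cU$. This shows that $\cF_0$ is stable under differentiation.

Let $\omega$ be a fibre functor over $\C$. On the category generated by $\cU$, the functor $\omega\circ\cJ$ is a fibre functor over $B$. It is isomorphic to $\omega\otimes B$, since a torsor over $B$ under a smooth group is trivial. So the Galois group of $\cJ\cU$ acts on $\omega(\cU)\otimes B$ by $B$-points of the Galois group of $\cU$.

Let $\cN_a$ be the dual of the Ruijsenaars module attached to $\psi_a$, and let $V_a=\omega(\cN_a)$. Let $G_a$ be the derived group of the identity component of its Galois group, and $\s_a=\mathrm{Lie}\,G_a$. By Theorem \ref{tgal}, $G_a$ is $SL_{N!}$, $Sp_{N!}$ or $SO_{N!}$.

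\begin{lemma}\label{ljet}
Let $\cU$ be small. The Galois group $\tilde G$ of $\cU\oplus\bigoplus_a\cJ\cN_a$ contains $\prod_aG_a(B)$, acting trivially on $\omega(\cU)$.
\end{lemma}
\begin{prf}
Choose a semisimple Levi subalgebra of $\tilde{\mathfrak g}=\mathrm{Lie}\,\tilde G$. It acts on $V_a$ through a single simple ideal $\mathfrak l_a\simeq\s_a$. Since $N!\geq24$ in the orthogonal case, the only non-trivial representations of $\s_a$ of dimension at most $N!$ are $V_a$ and its dual. In particular $\mathfrak l_a$ acts trivially on $\omega(\cU)$.

Suppose that $\mathfrak l_a=\mathfrak l_b$. Then $V_b$ is isomorphic to $V_a$ or to $V_a^*$ as an $\mathfrak l_a$-module. The radical of $\tilde{\mathfrak g}$ acts on these spaces by scalars. So the line of intertwiners is the space of invariants of $[\tilde{\mathfrak g},\tilde{\mathfrak g}]$, and is $\tilde G$-stable. By Theorem \ref{tiso} and Proposition \ref{pdual}, the two eigenvalues are equivalent, whence $a=b$.

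Thus $\mathfrak l_a$ acts trivially on $\omega(\cJ\cN_b)$ for $b\neq a$. Let $\mathfrak i$ be the ideal of $\tilde{\mathfrak g}$ spanned by the $\tilde G$-conjugates of $\mathfrak l_a$. It acts only on $V_a\otimes B$, and lies in $\s_a\otimes B$. We must show that it is all of $\s_a\otimes B$.

The $\mathfrak m$-adic associated graded algebra of $\mathfrak i$ has degree zero part $\s_a$. Its degree one part is therefore $\s_a\otimes W$ for a subspace $W\subset\mathfrak m/\mathfrak m^2$. If $W=\mathfrak m/\mathfrak m^2$, brackets give all higher degrees and we are done.

Otherwise let $\partial\neq0$ be a constant vector field annihilating $W$, and pass to the corresponding quotient $B'=\C[t]/t^2$ of $B$. The image of $\mathfrak i$ in $\s_a\otimes B'$ is the graph of a derivation of $\s_a$. The derivation is inner, so after a conjugation the image is $\s_a\otimes1$. An element $x(1+tY)$ of the image of $\tilde G$ normalizes this subalgebra, so $Y$ is scalar. Hence $\End V_a\otimes1$ is $\tilde G$-stable in $\End V_a\otimes B'$.

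Put $\cA=\End_K\cN_a$. We have shown that the projection to $\cA$ of its module of first order jets along $\partial$ splits. A splitting has the form $v\mapsto1\otimes v-t\otimes\nabla v$, where $\nabla$ commutes with the shifts and $\nabla(fv)=f\nabla v+(\partial f)v$.

Choose $i$ with $\partial\lambda_{i,i+1}\neq0$. By transport, $\nabla$ preserves the two lattices of $\cA$ induced by $\Lambda^\pm_{H_i}$. They are different by Proposition \ref{plat} (iii), so one of them contains a vector having a pole with respect to the other. Each application of $\nabla$ raises the order of this pole by one, since $\partial$ is transversal to $H_i$. But pole orders are bounded on a lattice. This contradiction proves the lemma.
\end{prf}

\noindent{\it Proof of Theorem \ref{tind}\/}:
Let $y_a\neq0$ be the solution of $\cN_a$ given by $\psi_a$, and $Y_a$ its Taylor expansion. We first show that the selected components $g^{-1}U_{e_w}\psi_a$ are differentially independent.

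For $n$ large, a relation between them can be written as $p(y_0,Y_1,\dots,Y_l)=0$. Here $y_0$ is a solution of a small module $\cU$, and $p$ is a polynomial over $K$ involving only the selected components of the $Y_a$. Let $\Omega$ be an algebraic closure of $\cF$. By Lemmas \ref{lrel} and \ref{ljet},
\[
p(y_0,x_1Y_1,\dots,x_lY_l)=0\qquad\text{for all }x_a\in G_a(\Omega\otimes B).
\]

Consider the map sending $x_a$ to the selected components of $x_aY_a$. Its reduction modulo $\mathfrak m$ is dominant. Indeed, $SL$ and $Sp$ are transitive on non-zero vectors. A non-zero orbit of $SO$ is dense in a level set of a non-degenerate quadratic form, and such a set projects dominantly when one coordinate is omitted.

So at some point the differential of our map is surjective modulo $\mathfrak m$. It is $B$-linear, hence surjective, and the map itself is dominant. Therefore the polynomial $p(y_0,\cdot)$ is zero, and the relation is trivial.

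It remains to remove the factors $g^{-1}A_{e_w}$. Each $A_\nu$ solves a system of rank one over $K$. For a constant vector field $\partial$, the differences $(\Gamma_\nu-1)\,\partial\log g$ lie in $K$, so $\partial\log g$ is a component of a solution of a triangular system. Thus $A_\nu$ and $\partial\log g$ belong to $\cF_0$, and $\cF_0(g)$ is a differentially algebraic extension of $\cF_0$. Such an extension does not affect differential independence. $\square$

\medskip\noindent{\it Remark.} For the same reason the theorem holds over any differentially algebraic extension of $\cF_0$ in $\cF$. One may adjoin exponentials, theta functions, and the elliptic gamma functions of $\lambda_{jk}+c$ with parameters $\tau,\gamma$. One may also adjoin the eigenfunctions of the models with the same $\tau,\gamma$, any coupling, and a proper subset of the variables. No $\psi_a$ is algebraic over the resulting field. Moreover, if $Q$ is a difference operator with coefficients in this field and shifts in $\gamma P$, then $Q\psi_a\neq\psi_b$ for $a\neq b$. In the orthogonal case one uses here that the invariant quadratic form makes the omitted function algebraic over the others.

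\medskip\noindent{\it Remark.} Non-zero meromorphic eigenfunctions exist for every $\epsilon$. Pull the lattices $\Lambda^\pm_H$ back to $\h$. On the hyperplanes $\lambda_{jk}+\mu=p+n\gamma$, with $p\in\Z+\tau\Z$, choose the sign $+$ if $\mathrm{Re}(p/\gamma)\geq0$ and the sign $-$ otherwise. By Proposition \ref{plat}, this family is invariant under the $\Gamma_\nu$ and is standard outside a locally finite set of hyperplanes. It defines a coherent sheaf on the Stein manifold $\h/\gamma P$. By Cartan's Theorem A the dual sheaf has a non-zero global section, and its value on $1$ is an eigenfunction.

\section{Conclusions}
For non-resonant coupling the elliptic Ruijsenaars model has no reducible eigenvalue problem. For primitive eigenvalues its eigenfunctions are transcendental over the solutions of all systems of lower rank. This differs both from the trigonometric model and from the model with integer coupling. Some condition such as \eqref{eH} is necessary, since the Bethe eigenfunctions at integer coupling generate modules of rank one.

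We have not tried to optimize the bound $(N!)^2$ in \eqref{eH}. For non-primitive eigenvalues we have determined the decomposition of $V$ under $G^\circ$, but not the group itself. Couplings $\mu/\gamma$ which are rational with small denominator, and the vector valued operators of \cite{FV2}, remain to be studied.

\appendix
\section{Difference modules and Galois groups}
A \emph{difference module} is a $D$-module of finite dimension over $K$, that is, a finite-dimensional $K$-vector space with a semilinear action of $P$. Since $K^P=\C$, these modules form a Tannakian category over $\C$, with the forgetful functor as a fibre functor over $K$.

We use the following facts \cite{D}; see also \cite{vdPS}. The tensor subcategory generated by a module $\cU$ has a fibre functor $\omega$ over $\C$. Any two fibre functors over an algebraically closed field are isomorphic. The \emph{Galois group} of $\cU$ is $G=\mathrm{Aut}^\otimes(\omega)\subset GL(\omega(\cU))$, and $\omega$ identifies the subcategory with the category of representations of $G$. In particular, submodules correspond to $G$-stable subspaces.

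Let $\Omega$ be an algebraic closure of $\cF$. An isomorphism of fibre functors identifies $\Omega\otimes_K\cU$ with $\Omega\otimes_\C\omega(\cU)$, so $G(\Omega)$ acts on the former space.

\begin{lemma}\label{lrel}
If a polynomial $p\in\mathrm{Sym}_K\,\cU^\vee$ vanishes at a solution $y$ of $\cU$, then it vanishes at $xy$ for all $x\in G(\Omega)$.
\end{lemma}
\begin{prf}
The polynomials of degree at most $\deg p$ vanishing at $y$ form a submodule $I$. The space $\Omega\otimes_KI=\Omega\otimes_\C\omega(I)$ is stable under $G(\Omega)$, and all its elements vanish at $y$.
\end{prf}

\begin{lemma}\label{lab}
Every finite quotient $F$ of $G$ is Abelian.
\end{lemma}
\begin{prf}
The algebra of functions on $F$ corresponds to an $F$-Galois algebra over $K$, with a commuting action of $P$ whose invariants are $\C$. Let $Y$ be the normalization of $X$ in this algebra. The branch divisor is invariant under $\gamma P$, so it is empty. By purity, $Y\to X$ is an \'etale $F$-torsor.

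Its pull-back to $\h$ is trivial. The periods and the shifts act on the pull-back and commute with each other and with $F$. So they act through a homomorphism from an Abelian group to $F$. If this homomorphism were not surjective, $Y$ would carry a non-constant, locally constant, $P$-invariant function. This is impossible.
\end{prf}

\end{document}
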